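\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\proof{\noindent{\bf Proof.} }
\def\qed{\hfill$\square$\medskip}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\Q{\mathbb Q}
\def\<{\langle}
\def\>{\rangle}
\def\eps{\varepsilon}
\def\call{{\cal L}}
\def\calv{{\cal V}}
\def\cali{{\cal I}}
\def\calj{{\cal J}}
\newcommand{\tn}[1]{\left[\!\left[#1\right]\!\right]}

\begin{document}

\title{Overcoming the curse of dimensionality for quadratic BSDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a Markovian backward stochastic differential equation over $\R^d$, with additive noise, a bounded H\"older continuous final datum, and a generator which may grow quadratically in $Z$ and whose gradient is Lipschitz for the Euclidean norm. We prove that $(Y_0,Z_0)$ can be computed with root mean square error $\eps$ at a cost polynomial in $d$ and $1/\eps$. The known polynomial bounds require the coordinatewise Lipschitz constants in $Z$ to have a bounded sum, which excludes the usual Hamiltonians of control theory. If the final datum is Lipschitz and its gradient is available, $O(\eps^{-2-\delta})$ evaluations of the generator, the final datum and their derivatives suffice, uniformly in $d$. We apply the result to stochastic optimal control with nonconvex state costs, and we show that among the $\ell^q$ norms the Euclidean one is the exact threshold for polynomial complexity.
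\end{abstract}

\section{Introduction}

This paper is concerned with the cost of computing the solution of a Markovian backward stochastic differential equation (BSDE) when the state has many components and the generator grows quadratically in $Z$.

\noindent Let $W$ be a Brownian motion in $\R^d$ and consider, for $s\in[t,T]$, the forward-backward system
\begin{equation}\label{fbsde}
\left\{\begin{array}{ll}
dX_s=b(X_s)\,ds+dW_s, & X_t=x,\\[2pt]
dY_s=-\psi(s,X_s,Y_s,Z_s)\,ds+\<Z_s,dW_s\>,\quad & Y_T=g(X_T).
\end{array}\right.
\end{equation}
We write $P_{t,s}\varphi(x)=\E\varphi(X_s^{t,x})$ for the transition semigroup and $\call=\frac12\Delta+\<b,\nabla\>$ for its generator. The function $u(t,x)=Y_t^{t,x}$ solves the semilinear Kolmogorov equation
\begin{equation}\label{kolmo}
\partial_tu+\call u+\psi(t,x,u,\nabla u)=0,\qquad u(T,\cdot)=g,
\end{equation}
which is a Hamilton-Jacobi-Bellman equation when $\psi$ is the Hamiltonian of a control problem. Methods based on a spatial grid have a cost exponential in $d$. One says that a method \emph{overcomes the curse of dimensionality} if it computes $u$ at a given point, with root mean square error $\eps$, at a cost polynomial in $d$ and $1/\eps$; see the survey \cite{EHJ}.

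For Lipschitz generators which do not depend on $z$, this is achieved by the multilevel Picard method of \cite{EHJK,HJKNW}. When $\psi$ depends on $z$, the method also has to estimate $\nabla u$. It does so through the Bismut-Elworthy formula \cite{Bi,EL,FT},
\begin{equation}\label{bismutintro}
\nabla P_{t,s}\varphi(x)=\E\big[\varphi(X^{t,x}_s)\,U\big].
\end{equation}
Each component of the weight $U$ has variance of order $(s-t)^{-1}$, so that $\E|U|^2$ is of order $d/(s-t)$. Hutzenthaler, Jentzen and Kruse \cite{HJK} estimate the error one coordinate at a time, and they obtain polynomial complexity under the condition
\begin{equation}\label{ell1}
|\psi(t,x,y,z)-\psi(t,x,y,z')|\le\sum_{j=1}^dL_j|z_j-z_j'|,\qquad\sum_{j=1}^dL_j\le L,
\end{equation}
with $L$ independent of $d$. In control terms, the drift is chosen in a box whose sides have bounded total length. Condition (\ref{ell1}) excludes quadratic growth. It also fails for $\psi=\sqrt{1+|z|^2}$, for which $\sum_jL_j=d$ at best.

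If the Lipschitz constant is measured in the Euclidean norm, the error bound loses a factor $\sqrt d$ at each level of the recursion. The number of levels tends to infinity as $\eps\to0$, so the resulting cost is not polynomial. Neufeld and Wu \cite{NW} prove convergence in the Euclidean setting and leave open whether the curse of dimensionality is overcome. The positive answer in \cite{NNW} again requires a condition like (\ref{ell1}).

In the present paper we solve the problem in the Euclidean setting for all generators with Lipschitz gradient, quadratic growth included. No convexity is required. Theorem \ref{teo:main} shows that, for a bounded H\"older continuous $g$, the pair $(u(0,x),\nabla u(0,x))$ can be computed at cost
\[
C\,(d\Lambda/\eps)^p .
\]
Here $\Lambda$ bounds the H\"older constant of $g$ and the size of $b$, and $C,p$ do not depend on $d$. If $g$ is Lipschitz and $\nabla g$ is available, the number of evaluations of $g$, $\psi$ and their derivatives is $O(\eps^{-2-\delta})$ for every $\delta>0$, and the dimension does not appear in this bound at all.

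Our starting point is the argument behind the Bismut-Elworthy formula for quadratic BSDEs of Masiero \cite{Ma}, which develops ideas of Delbaen, Hu and Bao \cite{DHB} and of Richou \cite{Ri}. Differentiating (\ref{kolmo}) one finds, with $\Gamma=\nabla^2u$,
\begin{equation}\label{diffintro}
dZ_s=-\big(\Gamma_s\psi_z+\text{lower order terms}\big)\,ds+\Gamma_s\,dW_s .
\end{equation}
A Girsanov transformation removes the term $\Gamma\psi_z$ and makes $|Z|^2$ essentially a submartingale. Since $\int|Z|^2ds$ is controlled by $\|g\|_\infty$, it follows that
\begin{equation}\label{aprioriintro}
|Z_t|\le C(T-t)^{-1/2}.
\end{equation}
In \cite{Ma} the state space is a Hilbert space, so the constant does not depend on the dimension.

We use both the equation and the estimate. First, we run the multilevel iteration on (\ref{diffintro}) rather than on (\ref{kolmo}). Then $Z$ is an expectation without a weight, and (\ref{bismutintro}) is needed only for $\Gamma$. This matrix enters only through its product with one vector, the Girsanov drift $\psi_z$. If the matrix and the vector are estimated from \emph{independent} samples, a single component of $U$ is seen and the factor $\sqrt d$ disappears (Lemma \ref{lem:source}). Second, by (\ref{aprioriintro}) the coefficients of (\ref{diffintro}) blow up near $T$ at most at the scale invariant rate. We show that a singularity of this size costs only a power of the H\"older constant of $g$ (Lemma \ref{lem:sample}).

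\noindent The multilevel telescoping is that of \cite{EHJK,HJKNW}. Random times with a singular density are used in \cite{HJK} and in the branching method of \cite{HOTTW}. The latter also estimates the factors of a product independently, for polynomial nonlinearities and under a smallness condition. Truncating $Z$ at the level (\ref{aprioriintro}) goes back to the time discretization in \cite{Ri}. For a purely quadratic generator $\frac\lambda2|z|^2$, the Hopf-Cole transformation reduces (\ref{kolmo}) to a linear equation, but no such reduction is available in general.

We apply the result to control problems with a strongly convex control cost and a convex control set. We also show that the Euclidean norm is the right one. For $\psi(z)=\frac12\|z\|_{\ell^q}^2$ the complexity is polynomial if $2\le q<\infty$, while it is at least $\exp(c\,d^{2/q-1})$ if $1\le q<2$. Generators which are only Lipschitz, such as $|z|$, are not covered; see Remark \ref{rem:scope}.

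The plan is the following. Section \ref{sec:forward} deals with the forward equation and its simulation, and Section \ref{sec:apriori} with the a priori estimates. The scheme is defined and analysed in Section \ref{sec:scheme}. The main theorem is proved in Section \ref{sec:main}. Section \ref{sec:control} contains the application to control and the lower bounds.

\section{Notations and preliminary results on the forward equation}\label{sec:forward}

The symbol $|\cdot|$ stands for the Euclidean norm of a vector and for the operator norm of a matrix, and $\|\cdot\|_2$ is the norm of $L^2(\Omega)$. For a vector valued function $v$ we denote by $\nabla v$ the Jacobian matrix, so that $(\nabla v)a$ is the derivative in the direction $a$.

We fix $T>0$ and $L\ge1$. The letter $C$ denotes constants which depend only on $L$, $T$ and on any other parameters that we indicate. \emph{It never depends on $d$.} Two further constants $\Lambda_b,\Lambda_g\ge1$ are allowed to grow with $d$, and we keep track of them.

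The cost of an algorithm is the number of its operations on real numbers, of its draws of scalar Gaussian or uniform variables, and of its evaluations of $b,\psi,g$ and their first derivatives.

\begin{hypothesis}\label{ip:b}
The drift $b:\R^d\to\R^d$ is of class $C^1$, and for all $x,x'$
\[
|\nabla b(x)|\le L,\qquad |b(x)|\le\Lambda_b,\qquad|\nabla b(x)-\nabla b(x')|\le\Lambda_b|x-x'|.
\]
\end{hypothesis}

We use the following form of the Bismut-Elworthy weight, which does not involve the derivative of the flow:
\[
U=U^{t,x}_s=\frac1{s-t}\int_t^s\big(I+(s-r)\nabla b(X^{t,x}_r)\big)^{\top}dW_r,\qquad t<s\le T.
\]
The next lemma is known, see e.g. \cite{Wa}. We recall its short proof.

\begin{lemma}\label{lem:bismut}
Assume Hypothesis \ref{ip:b} and let $\varphi:\R^d\to\R^m$ be bounded and Borel. For all $x,a\in\R^d$ the derivative of $P_{t,s}\varphi$ at $x$ in the direction $a$ exists, and
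\begin{equation}\label{bismut}
\nabla P_{t,s}\varphi(x)a=\E\big[\varphi(X^{t,x}_s)\<U,a\>\big],\qquad
\|\<U,a\>\|_2\le\frac{(1+LT)|a|}{\sqrt{s-t}}.
\end{equation}
\end{lemma}
\proof
Put $X^\epsilon_r=X_r+\epsilon a\frac{s-r}{s-t}$ and $\vartheta^\epsilon_r=b(X^\epsilon_r)-b(X_r)+\frac{\epsilon a}{s-t}$. Then $X^\epsilon$ starts from $x+\epsilon a$, ends at $X_s$, and solves the forward equation driven by $W-\int\vartheta^\epsilon dr$. By Girsanov's theorem
\[
P_{t,s}\varphi(x+\epsilon a)=\E\Big[\varphi(X_s)\exp\Big(\int_t^s\<\vartheta^\epsilon_r,dW_r\>-\frac12\int_t^s|\vartheta_r^\epsilon|^2dr\Big)\Big].
\]
The process $\vartheta^\epsilon/\epsilon$ is bounded uniformly in $\epsilon$ and converges to $(I+(s-r)\nabla b(X_r))a/(s-t)$. This gives the formula. The bound follows from It\^o's isometry.
\qed

\subsection{Simulation of the process and of the weight}

Divide $[t,s]$ into $N$ equal parts, and let $\underline r$ be the last grid point not exceeding $r$. Define the Euler scheme and its weight by
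\[
\bar X_r=x+\int_t^rb(\bar X_{\underline{r'}})\,dr'+W_r-W_t,\qquad
\bar U=\frac1{s-t}\int_t^s\big(I+(s-\underline r)\nabla b(\bar X_{\underline r})\big)^{\top}dW_r .
\]
We call $(\bar X_s,\bar U)$ a \emph{path sample} for $(t,x,s)$. It can be drawn at cost $CNd^2$.

\begin{proposition}\label{prop:euler}
Assume Hypothesis \ref{ip:b} and let $N\ge\Lambda_b^4d$. For every bounded Borel $\varphi:\R^d\to\R^m$ and every $|a|\le1$,
\begin{align}
\sqrt{s-t}\,\|\<\bar U,a\>\|_2&\le1+LT,\label{weight}\\
\big|\E\varphi(\bar X_s)-P_{t,s}\varphi(x)\big|
+\sqrt{s-t}\,\big|\E[\varphi(\bar X_s)\<\bar U,a\>]-\nabla P_{t,s}\varphi(x)a\big|&\le\rho\,\|\varphi\|_\infty,\label{bias}
\end{align}
with $\rho=C\Lambda_b^2\sqrt{d/N}$. If $b=0$, the same holds with $N=1$ and $\rho=0$.
\end{proposition}
\proof
Estimate (\ref{weight}) is It\^o's isometry, and for $b=0$ the simulation is exact. In general put $\omega=\Lambda_b^2\sqrt{d/N}\le1$ and $\vartheta_r=b(\bar X_r)-b(\bar X_{\underline r})$. Since $\|\bar X_r-\bar X_{\underline r}\|_2\le C\Lambda_b\sqrt{d/N}$, we have
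\begin{equation}\label{incr}
\|\vartheta_r\|_2+\big\|(s-r)\nabla b(\bar X_r)-(s-\underline r)\nabla b(\bar X_{\underline r})\big\|_2\le C\omega .
\end{equation}
The process $\vartheta$ is bounded. Let $D$ be the stochastic exponential of $\int_t^\cdot\<\vartheta,dW\>$ at time $s$, and set $d\tilde\P=D\,d\P$. Under $\tilde\P$ the process $\tilde W=W-\int\vartheta\,dr$ is a Brownian motion and $d\bar X=b(\bar X)\,dr+d\tilde W$. Therefore, with
\[
\tilde U=\frac1{s-t}\int_t^s\big(I+(s-r)\nabla b(\bar X_r)\big)^{\top}d\tilde W_r,
\]
the law of $(\bar X_s,\tilde U)$ under $\tilde\P$ is the law of $(X_s,U)$ under $\P$. By (\ref{incr}),
\begin{equation}\label{UU}
\sqrt{s-t}\,\|\<\tilde U-\bar U,a\>\|_2\le C\omega .
\end{equation}
In particular $\sqrt{s-t}\,\<\tilde U,a\>$ is bounded by $C$ both in $L^2(\P)$ and in $L^2(\tilde\P)$.

Moreover $\E(1-\sqrt D)^2=2\E(1-\sqrt D)\le-\E\log D\le C\omega^2$. Writing $D-1=(\sqrt D+1)(\sqrt D-1)$ we get, for every random vector $\zeta$,
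\[
|\tilde\E\zeta-\E\zeta|\le C\omega\big(\|\zeta\|_{L^2(\P)}+\|\zeta\|_{L^2(\tilde\P)}\big).
\]
Apply this to $\zeta=\varphi(\bar X_s)$ and to $\zeta=\varphi(\bar X_s)\<\tilde U,a\>$, and use (\ref{UU}).
\qed

\section{The forward-backward system and a priori estimates}\label{sec:apriori}

\begin{hypothesis}\label{ip:psi}
The function $\psi:[0,T]\times\R^d\times\R\times\R^d\to\R$ is of class $C^1$, and $\partial_t\psi$ is bounded whenever $z$ is bounded. Moreover:
\begin{enumerate}
\item $|\psi(t,x,0,0)|\le L$, $\ |\psi_y|\le L$, $\ |\psi_x|\le L(1+|z|)$, $\ |\psi_z|\le L(1+|z|)$;
\item each of $\psi_x$, $\psi_y$, $\psi_z$ is $L$-Lipschitz as a function of $(y,z)$.
\end{enumerate}
\end{hypothesis}

We need two standard facts. For the first see \cite{Ko,BE}, and for the second see \cite[Chapter V]{LSU}.

\begin{theorem}\label{teo:known}
Assume Hypothesis \ref{ip:b}, and let $\psi$ be continuous with $\psi(\cdot,\cdot,0,0)$ bounded.
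\begin{enumerate}
\item Suppose that $\psi$ is $L$-Lipschitz in $y$ and that, for some constant $c$,
\[
|\psi(t,x,y,z)-\psi(t,x,y,z')|\le c(1+|z|+|z'|)|z-z'|.
\]
For every bounded continuous $g$, the BSDE in (\ref{fbsde}) has a unique solution with $Y$ bounded and $Z$ square integrable. If $u,u'$ correspond to $g,g'$, then $\|u-u'\|_\infty\le e^{LT}\|g-g'\|_\infty$.
\item If $\psi$ is globally Lipschitz and $g\in C^\infty_b$, then (\ref{kolmo}) has a solution in $C^{1,2}_b([0,T]\times\R^d)$.
\end{enumerate}
\end{theorem}

From now on $\eta\in(0,1]$ is a parameter which measures the roughness of the final datum, and
\[
\tau_t=T-t+\eta .
\]
We also set
\[
h(t,x,y,z)=\nabla b(x)^\top z+\psi_x(t,x,y,z)+\psi_y(t,x,y,z)\,z,
\]
so that $|h|\le3L(1+|z|)$. The next proposition is the estimate of \cite[Section 3]{Ma} in the form that we need. The proof follows the one given there.

\begin{proposition}\label{prop:apriori}
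Assume Hypotheses \ref{ip:b} and \ref{ip:psi}. Let $g\in C_b^\infty$ satisfy $|g|\le L$ and $|\nabla g|\le L\eta^{-1/2}$. Then $u\in C_b^{1,2}$, and there is a constant $K$, computable from $L$ and $T$, such that
\begin{equation}\label{apriori}
|u(t,x)|\le K,\qquad|\nabla u(t,x)|\le K\tau_t^{-1/2}.
\end{equation}
Moreover $Z_s=\nabla u(s,X_s)$ and, with $\Gamma_s=\nabla^2u(s,X_s)$,
\begin{equation}\label{diff}
dZ_s=-(\Gamma_s\psi_z+h)\,ds+\Gamma_s\,dW_s,
\end{equation}
where $\psi_z$ and $h$ are evaluated at $(s,X_s,Y_s,Z_s)$.
\end{proposition}
\proof
Let $\chi_R:\R^d\to\R^d$ be bounded, of class $C^1$, $1$-Lipschitz, and equal to the identity on the ball of radius $R$. The generator $\psi(t,x,y,\chi_R(z))$ is globally Lipschitz and satisfies point 1 of Hypothesis \ref{ip:psi} with the same $L$. We prove the statement for this generator, which we still call $\psi$, with $K$ independent of $R$. For $R>K\eta^{-1/2}$ the truncation is then inactive, and the result follows from the uniqueness in Theorem \ref{teo:known}.

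Let $u\in C_b^{1,2}$ be given by Theorem \ref{teo:known}. By It\^o's formula, $Y_s=u(s,X_s)$ and $Z_s=\nabla u(s,X_s)$ solve the BSDE. The maximum principle gives $|u|\le K_0:=(1+L)e^{LT}$.

The function $F=\<b,\nabla u\>+\psi(t,x,u,\nabla u)$ has the bounded and continuous gradient $\nabla F=\nabla^2u\,(b+\psi_z)+h$. If $j_\epsilon$ is a mollifier in space, then $z^\epsilon=\nabla u*j_\epsilon$ belongs to $C^{1,2}_b$ and satisfies $\partial_tz^\epsilon+\frac12\Delta z^\epsilon=-\nabla F*j_\epsilon$. Applying It\^o's formula to $z^\epsilon(s,X_s)$ and letting $\epsilon\to0$, we obtain (\ref{diff}).

Let $\Q$ be the probability under which $W^\Q=W-\int_t^\cdot\psi_z\,ds$ is a Brownian motion. Then
\begin{equation}\label{underQ}
dY_s=-\big(\psi-\<Z_s,\psi_z\>\big)\,ds+\<Z_s,dW^\Q_s\>,\qquad dZ_s=-h\,ds+\Gamma_s\,dW^\Q_s .
\end{equation}
For $|y|\le K_0$ we have $|\psi-\<z,\psi_z\>|\le\gamma(1+|z|^2)$, where $\gamma$ depends only on $L$ and $T$. With $\lambda=2\gamma+2$, the drift of $e^{\lambda Y}$ under $\Q$ is at least $\lambda e^{\lambda Y}(|Z|^2-\gamma)$. Hence
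\begin{equation}\label{energy}
\E^\Q\int_t^T|Z_s|^2ds\le\lambda^{-1}e^{2\lambda K_0}(1+\lambda\gamma T).
\end{equation}
Since $2|z||h|\le9L(1+|z|^2)$, the second equation in (\ref{underQ}) shows that $e^{9Ls}(1+|Z_s|^2)$ is a $\Q$-submartingale. Thus
\[
|\nabla u(t,x)|^2\le e^{9LT}\,\E^\Q(1+|Z_s|^2),\qquad t\le s\le T .
\]
Integrating in $s$ and using (\ref{energy}) gives $(T-t)|\nabla u(t,x)|^2\le C$. Taking $s=T$ gives $\eta|\nabla u(t,x)|^2\le C$. The sum of these two inequalities is the gradient bound in (\ref{apriori}).
\qed

\subsection{The differentiated equation}

The pair $(u,\nabla u)$ solves a system in which the derivatives of the unknown enter linearly, along one direction common to all the components. We study such systems in general. For $v$ with values in $\R^m$, consider
\begin{equation}\label{system}
\partial_tv+\call v+\Phi=0,\qquad
\Phi(t,x):=\nabla v(t,x)\,B\big(t,x,v(t,x)\big)+f\big(t,x,v(t,x)\big).
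\end{equation}

\begin{hypothesis}\label{ip:system}
The maps $B:[0,T]\times\R^d\times\R^m\to\R^d$ and $f:[0,T]\times\R^d\times\R^m\to\R^m$ are continuous, and for some $\kappa\ge1$:
\begin{enumerate}
\item $|B|\le\kappa\tau_t^{-1/2}$ and $|f|\le\kappa\tau_t^{-1}$;
\item in the last variable, $B$ is $\kappa$-Lipschitz and $f$ is $\kappa\tau_t^{-1/2}$-Lipschitz;
\item $v$ and $\nabla v$ are bounded and continuous, $|v|\le\kappa\tau_t^{-1/2}$, and for $t\le t'\le T$
\begin{equation}\label{mild}
v(t,\cdot)=P_{t,t'}v(t',\cdot)+\int_t^{t'}P_{t,s}\Phi(s,\cdot)\,ds .
\end{equation}
\end{enumerate}
\end{hypothesis}

Whenever Hypothesis \ref{ip:system} is assumed, constants may also depend on $\kappa$, but not on $m$ or $\eta$.

\begin{proposition}\label{prop:reduction}
In the setting of Proposition \ref{prop:apriori}, let $\Pi_t$ be the projection of $\R\times\R^d$ onto the convex set $\{|y|\le K,\ |z|\le K\tau_t^{-1/2}\}$. For $\zeta\in\R^{1+d}$ and $(y,z)=\Pi_t\zeta$ put
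\[
B(t,x,\zeta)=\psi_z,\qquad f(t,x,\zeta)=\big(\psi-\<z,\psi_z\>,\ h\big),
\]
the right hand sides being evaluated at $(t,x,y,z)$. Then $v=(u,\nabla u)$ satisfies Hypothesis \ref{ip:system}, with $\kappa$ depending only on $L$ and $T$.
\end{proposition}
\proof
On the range of $\Pi_t$ we have $1+|z|\le C\tau_t^{-1/2}$, which gives point 1. On this convex set, $\psi_z$ is $L$-Lipschitz, while $\psi$, $\<z,\psi_z\>$ and $h$ are Lipschitz with constant $C\tau_t^{-1/2}$. Since $\Pi_t$ is $1$-Lipschitz, point 2 follows. By (\ref{apriori}) we have $|v|\le C\tau_t^{-1/2}$ and $\Pi_tv=v$, so that $\Phi=(\psi,\nabla^2u\,\psi_z+h)$. Taking expectations in the BSDE and in (\ref{diff}) gives (\ref{mild}).
\qed

\begin{proposition}\label{prop:hessian}
Under Hypotheses \ref{ip:b} and \ref{ip:system}, for $t<t'\le T$ and $a\in\R^d$,
\begin{equation}\label{nlbismut}
\nabla v(t,x)a=\E\big[v(t',X_{t'})\<U^{t,x}_{t'},a\>\big]+\int_t^{t'}\E\big[\Phi(s,X_s)\<U_s^{t,x},a\>\big]ds .
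\end{equation}
Moreover
\begin{equation}\label{hessian}
|\nabla v(t,x)|\le\frac{C}{\sqrt{(T-t)\tau_t}},\qquad|\Phi(t,x)|\le\frac{C}{\tau_t\sqrt{T-t}} .
\end{equation}
\end{proposition}
\proof
The function $\Phi$ is bounded. By Lemma \ref{lem:bismut} and dominated convergence we may differentiate (\ref{mild}), and this gives (\ref{nlbismut}).

Let $\mu=\sup_{t,x}\sqrt{(T-t)\tau_t}\,|\nabla v(t,x)|$, which is finite. Take $t'=t+\theta(T-t)$ with $0<\theta\le1/2$. For $s\in[t,t']$ we have $T-s\ge(T-t)/2$ and $\tau_s\ge\tau_t/2$, so
\[
|v(t',\cdot)|\le C\tau_t^{-1/2},\qquad|\Phi(s,\cdot)|\le C\tau_t^{-1}\big(\mu(T-t)^{-1/2}+1\big).
\]
Insert these bounds in (\ref{nlbismut}), use (\ref{bismut}), and multiply by $\sqrt{(T-t)\tau_t}$. Since $T-t\le\tau_t$, we obtain
\[
\mu\le C\theta^{-1/2}+C\theta^{1/2}(\mu+\sqrt T),
\]
with $C$ independent of $\theta$. A small $\theta$ gives $\mu\le C$. The bound on $\Phi$ follows from its definition.
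\qed

\section{The multilevel scheme for the differentiated equation}\label{sec:scheme}

In this section we assume Hypotheses \ref{ip:b} and \ref{ip:system}, and we approximate the pair
\[
\calv(t,x)=\big(v(t,x),\nabla v(t,x)\big)\in\R^m\times\R^{m\times d},\qquad t<T.
\]
The final datum is accessed through an unbiased estimator. This is a measurable random field $\xi$ such that, for some $\Theta\ge\eta^{-1}$,
\begin{equation}\label{xi}
\E\xi(x)=v(T,x),\qquad\|\xi(x)\|_2\le\Theta,\qquad x\in\R^d .
\end{equation}
The numbers $N$ and $\rho$ are as in Proposition \ref{prop:euler}.

Fix $(t,x)$. The first building block of the scheme is
\[
\cali=\big(\xi(\bar X_T),\ \xi(\bar X_T)\bar U^\top\big),
\]
where $(\bar X_T,\bar U)$ is a path sample for $(t,x,T)$ independent of $\xi$.

For the second block, let $\alpha_0$ be uniform on $(0,\pi/2)$ and put $S=t+(T-t)\sin^2\alpha_0$. The density of $S$ is $1/(\pi\sqrt{(s-t)(T-s)})$. Given $S$, draw a path sample $(\bar X_S,\bar U)$ for $(t,x,S)$. For an $\R^m$-valued random field $D$ independent of $(S,\bar X_S,\bar U)$, set
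\[
\calj[D]=\pi\sqrt{(S-t)(T-S)}\ \big(D(S,\bar X_S),\ D(S,\bar X_S)\bar U^\top\big).
\]

Let $M\ge5$ be an integer, and let ${\rm Av}_k$ denote the mean of $k$ independent copies. The random pairs $\calv_n=(v_n,w_n)$ are defined recursively by $\calv_0=(0,0)$ and
\begin{equation}\label{scheme}
\calv_n(t,x)={\rm Av}_{M^n}\,\cali+\sum_{l=0}^{n-1}{\rm Av}_{M^{n-l}}\,\calj[\Phi_l-\Phi_{l-1}],\qquad n\ge1 .
\end{equation}
Here $\Phi_{-1}=0$ and, for $l\ge0$,
\begin{equation}\label{Phil}
\Phi_l(s,x')=w_l'(s,x')\,B\big(s,x',v_l(s,x')\big)+f\big(s,x',v_l(s,x')\big).
\end{equation}
In (\ref{Phil}), the vector $v_l$ and the matrix $w_l'$ are taken from \emph{two independent runs} of the scheme at level $l$. Every recursive call uses fresh random variables.

The error of the matrix component will be measured one direction at a time. For a random pair $(p,w)\in\R^m\times\R^{m\times d}$ put
\[
\tn{(p,w)}_t=\sup_{|a|\le1}\Big(\E|p|^2+(T-t)\,\E|wa|^2\Big)^{1/2},
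\]
where the supremum is over deterministic vectors and is outside the expectation. For fixed $a$ the expression is a Hilbert seminorm. Therefore every square integrable random pair $R$ satisfies
\begin{equation}\label{MC}
\tn{\E R}_t\le\tn{R}_t,\qquad\tn{{\rm Av}_kR-\E R}_t\le k^{-1/2}\tn{R}_t .
\end{equation}
Given $\beta\ge1$, which plays a role only in the analysis, we set
\[
e_n=\sup_{t<T,\ x\in\R^d}(\eta/\tau_t)^\beta\,\tn{\calv_n(t,x)-\calv(t,x)}_t\quad(n\ge0),\qquad e_{-1}=\Theta .
\]
In the next two lemmas the constants do not depend on $\beta$ or $M$.

\begin{lemma}\label{lem:source}
For all $l\ge-1$, $s<T$ and $x'\in\R^d$,
\[
\|\Phi_l(s,x')-\Phi(s,x')\|_2\le\frac{C\,e_l\,(\tau_s/\eta)^\beta}{\sqrt{(T-s)\tau_s}} .
\]
\end{lemma}
\proof
For $l=-1$ this follows from (\ref{hessian}), because $\tau_s^{-1/2}\le\Theta$. For $l\ge0$, omitting the arguments $(s,x')$, we have
\[
\Phi_l-\Phi=(w_l'-\nabla v)B(v_l)+\nabla v\,\big(B(v_l)-B(v)\big)+f(v_l)-f(v).
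\]
Let $E=e_l(\tau_s/\eta)^\beta$. The vector $B(v_l)$ has length at most $\kappa\tau_s^{-1/2}$ and is independent of $w_l'$. Conditioning on $v_l$, we get
\[
\|(w_l'-\nabla v)B(v_l)\|_2\le\kappa\tau_s^{-1/2}\sup_{|a|\le1}\|(w_l'-\nabla v)a\|_2\le\frac{\kappa E}{\sqrt{(T-s)\tau_s}} .
\]
By (\ref{hessian}) and $\|v_l-v\|_2\le E$, the second term has $L^2$ norm at most $CE/\sqrt{(T-s)\tau_s}$. Finally
\[
\|f(v_l)-f(v)\|_2\le\kappa\tau_s^{-1/2}E\le\frac{\kappa\sqrt T\,E}{\sqrt{(T-s)\tau_s}} .
\]
\qed

\begin{lemma}\label{lem:sample}
If $\|D(s,x')\|_2\le A\,(\tau_s/\eta)^\beta/\sqrt{(T-s)\tau_s}$ for all $s<T$ and $x'$, then
\[
\tn{\calj[D]}_t\le C\beta^{-1/4}A\,(\tau_t/\eta)^\beta .
\]
\end{lemma}
\proof
We condition first on $(S,\bar X_S,\bar U)$ and then on $S$, and we use (\ref{weight}). This gives
\begin{align*}
\tn{\calj[D]}_t^2&\le\pi^2A^2\,\E\Big[(S-t)\Big(1+(1+LT)^2\,\frac{T-t}{S-t}\Big)\frac{(\tau_S/\eta)^{2\beta}}{\tau_S}\Big]\\
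&\le CA^2\eta^{-2\beta}(T-t)\,\E\big[\tau_S^{2\beta-1}\big].
\end{align*}
Let $\theta=(T-t)/\tau_t\in(0,1)$, so that $\tau_S=\tau_t(1-\theta\sin^2\alpha_0)$. Since $2\beta-1\ge\beta$ and $\sin\alpha_0\ge2\alpha_0/\pi$,
\[
(T-t)\,\E\big[\tau_S^{2\beta-1}\big]\le\tau_t^{2\beta}\,\theta\,\E e^{-\beta\theta\sin^2\alpha_0}
\le\tau_t^{2\beta}\,\theta\int_0^\infty e^{-\beta\theta r^2}dr\le\frac{\tau_t^{2\beta}}{\sqrt\beta}.
\]
\qed

We can now estimate the error and the cost of the scheme.

\begin{theorem}\label{teo:scheme}
Assume Hypotheses \ref{ip:b} and \ref{ip:system}, and (\ref{xi}). For every integer $M\ge5$ there is $\beta$, depending only on $L,T,\kappa,M$, such that for all $n\ge0$, $t<T$ and $x\in\R^d$
\begin{equation}\label{error}
\tn{\calv_n(t,x)-\calv(t,x)}_t\le C\,\Theta\,\Big(\frac{\tau_t}{\eta}\Big)^{\beta}\Big[\rho+\Big(\frac{2}{\sqrt M}\Big)^n\Big].
\end{equation}
One evaluation of $\calv_n(t,x)$ uses at most $(6M)^n$ path samples. Each of them is accompanied by at most two evaluations of each of $\xi,B,f$ and by $O(md)$ further operations.
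\end{theorem}
\proof
By Lemmas \ref{lem:source} and \ref{lem:sample} there is $q=C\beta^{-1/4}$ such that
\begin{equation}\label{contraction}
\tn{\calj[\Phi_l-\Phi]}_t\le q\,e_l\,(\tau_t/\eta)^\beta,\qquad l\ge-1 .
\end{equation}
By (\ref{hessian}) we have $e_0\le C\Theta$. Suppose that $e_0,\dots,e_{n-1}$ are finite. Then all the terms in (\ref{scheme}) are square integrable, and their expectations telescope:
\[
\E\calv_n-\calv=\big(\E\,\cali+\E\calj[\Phi]-\calv\big)+\E\calj[\Phi_{n-1}-\Phi].
\]
The factor in the definition of $\calj$ cancels the density of $S$. By (\ref{mild}) and (\ref{nlbismut}) with $t'=T$, the first bracket would thus vanish if the path samples were exact. We have $|v(T,\cdot)|\le\Theta$ and, by (\ref{hessian}), $|\Phi(s,\cdot)|\le C\Theta(T-s)^{-1/2}$. So (\ref{bias}) bounds the norm of this bracket by
\[
C\rho\,\Theta\Big(1+\int_t^T\Big(1+\sqrt{\frac{T-t}{s-t}}\Big)\frac{ds}{\sqrt{T-s}}\Big)\le C\rho\,\Theta .
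\]
The second term is estimated by (\ref{MC}) and (\ref{contraction}).

To estimate the fluctuation $\calv_n-\E\calv_n$ we apply (\ref{MC}) to each average in (\ref{scheme}). By (\ref{weight}) and (\ref{xi}) we have $\tn{\cali}_t\le C\Theta$. We also write $\Phi_l-\Phi_{l-1}=(\Phi_l-\Phi)-(\Phi_{l-1}-\Phi)$ and use (\ref{contraction}). With $r=\sqrt M>2$, and since $\tau_t\ge\eta$, we arrive at
\begin{equation}\label{recursion}
e_n\le C_1\Theta(\rho+r^{-n})+q\,e_{n-1}+q\sum_{l=0}^{n-1}r^{-(n-l)}(e_l+e_{l-1}),\qquad n\ge1,
\end{equation}
where $C_1$ depends only on $L,T,\kappa$.

Let $\sigma_n=\rho+(2/r)^n$ for $n\ge-1$. Then
\[
\sigma_{-1},\sigma_0\ge1,\qquad\sigma_{l-1}\le r\sigma_l,\qquad\sum_{l=0}^{n-1}r^{-(n-l)}\sigma_l\le\sigma_n .
\]
Choose $\beta$ so large that $q(2r+1)\le1/2$, and put $A=\max(2C_1\Theta,e_{-1},e_0)\le C\Theta$. If $e_l\le A\sigma_l$ for $-1\le l<n$, then (\ref{recursion}) gives
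\[
e_n\le C_1\Theta\,\sigma_n+qA(2r+1)\sigma_n\le A\sigma_n .
\]
This proves (\ref{error}) by induction.

Finally let $c_n$ be the number of path samples used by $\calv_n$, with $c_{-1}=c_0=0$. Then
\[
c_n\le M^n+\sum_{l=0}^{n-1}M^{n-l}(1+2c_l+2c_{l-1}).
\]
If $n\ge1$ and $c_l\le(6M)^l$ for $l<n$, then $c_n/M^n\le\frac73+\frac25\,6^n+\frac1{60}\,6^n\le6^n$. The last assertion is read off from (\ref{scheme}) and (\ref{Phil}).
\qed

\section{Polynomial complexity in the quadratic case}\label{sec:main}

We now return to (\ref{fbsde}) and prove the main result.

\begin{theorem}\label{teo:main}
Assume Hypotheses \ref{ip:b} and \ref{ip:psi}. Let $\alpha\in(0,1]$ and suppose that
\[
|g(x)|\le L,\qquad|g(x)-g(x')|\le\Lambda_g|x-x'|^\alpha,\qquad x,x'\in\R^d .
\]
Then $u(0,\cdot)$ is of class $C^1$. For all $x\in\R^d$ and $\eps\in(0,1)$ the scheme (\ref{scheme}), with suitable parameters, returns a random pair $(\hat u,\hat z)$ such that
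\begin{equation}\label{goal}
\E|\hat u-u(0,x)|^2+\E|\hat z-\nabla u(0,x)|^2\le\eps^2,
\end{equation}
with the following bounds on the cost.
\begin{enumerate}
\item If $g$ is accessed only through its values, the total cost is at most
\[
C\,(d\,\Lambda_b\Lambda_g/\eps)^p,
\]
where $C$ and $p$ depend only on $L,T,\alpha$.
\item Suppose that $\alpha=1$ and that $\nabla g$, which exists almost everywhere, can be evaluated. For every $\delta>0$ the parameters can be chosen so that $g$, $\psi$ and their first derivatives are evaluated at most
\[
C\,\Lambda_g^p\,\eps^{-2-\delta}
\]
times, where $C$ and $p$ depend only on $L,T,\delta$. The total cost is at most $Cd^3\Lambda_b^4\Lambda_g^p\,\eps^{-4-\delta}$, and at most $Cd^2\Lambda_g^p\,\eps^{-2-\delta}$ if $b=0$.
\end{enumerate}
\end{theorem}
\proof
\emph{Regularization.} Let $G$ be a standard Gaussian vector in $\R^d$. For $r\in(0,1]$ put $g_r(x)=\E g(x+rG)$, and let $u_r$ be the solution with final datum $g_r$. Then $g_r\in C_b^\infty$, $|g_r|\le L$, and
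\[
\nabla g_r(x)=r^{-1}\E[g(x+rG)G],\qquad|\nabla g_r|\le L/r .
\]
By Theorem \ref{teo:known},
\[
\|u-u_r\|_\infty\le e^{LT}\Lambda_g(r\sqrt d)^\alpha=:\nu_r .
\]
Propositions \ref{prop:reduction} and \ref{prop:hessian}, applied with $\eta=r^2$, give $|\nabla^2u_r(0,\cdot)|\le C$ uniformly in $r$. Hence the uniform limit $u(0,\cdot)$ is of class $C^1$ and its gradient is $C$-Lipschitz.

A function $\varphi$ with $C'$-Lipschitz gradient satisfies $|\nabla\varphi|^2\le4C'\|\varphi\|_\infty$, by Taylor's formula along a line. Therefore $|\nabla u(0,x)-\nabla u_r(0,x)|\le C\sqrt{\nu_r}$. We fix
\[
r=d^{-1/2}(c\,\eps^2/\Lambda_g)^{1/\alpha},
\]
with $c=c(L,T)\in(0,1)$ so small that $(u_r,\nabla u_r)(0,x)$ is within $\eps/2$ of $(u,\nabla u)(0,x)$.

\smallskip
\noindent\emph{The final datum.} We apply the scheme to $v=(u_r,\nabla u_r)$, with $B$ and $f$ as in Proposition \ref{prop:reduction}. In case 1 we take
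\[
\eta=r^2,\qquad\xi(x)=g(x+rG)\,(1,G/r),\qquad\Theta=2L\sqrt d\,r^{-2}.
\]
In case 2 we have $|\nabla g_r|\le\Lambda_g$, and we take
\[
\eta=\Lambda_g^{-2},\qquad\xi(x)=(g,\nabla g)(x+rG),\qquad\Theta=2L\Lambda_g^2 .
\]
In both cases the assumptions of Proposition \ref{prop:apriori} and condition (\ref{xi}) hold. In case 2 neither $\eta$ nor $\Theta$ depends on $d$ or $\eps$.

\smallskip
\noindent\emph{The parameters.} In case 1 set $\delta=1$. Choose $M=M(\delta)\ge5$ with $6M\le(\sqrt M/2)^{2+\delta}$. By Theorem \ref{teo:scheme},
\[
\|v_n(0,x)-v(0,x)\|_2\le A\big[\rho+(2/\sqrt M)^n\big],\qquad A=C\,\Theta\,\eta^{-\beta}\ge1,
\]
where $C$ and $\beta$ depend only on $L,T,\delta$. Let $n$ be the least integer with $A(2/\sqrt M)^n\le\eps/4$. Let $N=\lceil C\Lambda_b^4dA^2\eps^{-2}\rceil$, with $C$ so large that Proposition \ref{prop:euler} applies and $A\rho\le\eps/4$; if $b=0$ let $N=1$. Then $(\hat u,\hat z)=v_n(0,x)$ satisfies (\ref{goal}).

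The number of path samples is at most
\[
(6M)^n\le6M\,(4A/\eps)^{2+\delta}.
\]
Each of them costs $CNd^2$ and is accompanied by a bounded number of evaluations of $g$, $\psi$ and their derivatives. In case 1, $A$ is bounded by a constant times a power of $d\Lambda_g/\eps$. In case 2, $A=C\Lambda_g^{2+2\beta}$. All the stated bounds follow.
\qed

\begin{remark}\label{rem:burgers}
{\rm Theorem \ref{teo:scheme} also applies to systems which are not gradients. Let $v\in C_b^{1,2}$ solve the viscous Burgers system $\partial_tv+\frac12\Delta v+(\nabla v)v=0$ in $\R^d$, with $|v(T,\cdot)|\le L$. The maximum principle gives $|v|\le L$. So Hypothesis \ref{ip:system} holds with $\eta=1$, $f=0$, and $B$ the projection onto the ball of radius $L$. Hence $v(0,x)$ is computed with Euclidean error $\eps$ from $C\eps^{-2-\delta}$ values of the final datum, in every dimension.}
\end{remark}

\begin{remark}\label{rem:scope}
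{\rm Theorem \ref{teo:main} removes condition (\ref{ell1}) and allows quadratic growth, but it does not contain the results of \cite{HJK,NNW}. These allow nondifferentiable generators and unbounded data, and \cite{NNW} allows a state dependent diffusion coefficient. We do not know whether polynomial complexity holds for generators which are only Lipschitz in the Euclidean norm. Point 2 of Hypothesis \ref{ip:psi} is used in an essential way in Lemma \ref{lem:source}. Also, the constant $C$ and the exponent $p$ given by the proof grow very fast with $L$. An exponential growth of the cost in $L$ is unavoidable, by Corollary \ref{cor:threshold}.}
\end{remark}

\section{A quadratic optimal control problem}\label{sec:control}

Consider the controlled equation and the cost
\begin{gather*}
dX^a_s=\big(b(X^a_s)+a_s\big)\,ds+dW_s,\qquad X_0^a=x,\\
J(x,a)=\E\Big[\int_0^T\big(\ell(X^a_s)+c(a_s)\big)\,ds+g(X^a_T)\Big].
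\end{gather*}
The admissible controls are the square integrable progressive processes with values in a set ${\cal A}\subset\R^d$.

\begin{hypothesis}\label{ip:cost}
\begin{enumerate}
\item The set ${\cal A}$ is closed and convex, and contains $0$.
\item The function $c:{\cal A}\to[0,\infty)$ is continuous, $c(0)=0$, and $c(a)-\frac1{2L}|a|^2$ is convex.
\item The function $\ell$ is of class $C^1$, with $|\ell|\le L$ and $|\nabla\ell|\le L$.
\end{enumerate}
\end{hypothesis}

Let $H(z)=\min_{a\in{\cal A}}\{c(a)+\<a,z\>\}$, and let $a^*(z)$ be the minimizer. We suppose that $H$ and $a^*$ can be evaluated.

\begin{corollary}\label{cor:control}
Assume Hypotheses \ref{ip:b} and \ref{ip:cost}, and let $g$ be as in Theorem \ref{teo:main}. The value $V(x)=\inf_aJ(x,a)$ and the feedback $a^*(\nabla V(x))$ can be computed with root mean square error $\eps$ within the cost bounds of Theorem \ref{teo:main}.
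\end{corollary}
\proof
By strong convexity, $a^*$ is well defined and $L$-Lipschitz, $a^*(0)=0$, and $\nabla H=a^*$. So $\psi(x,z)=\ell(x)+H(z)$ satisfies Hypothesis \ref{ip:psi}. For $g\in C_b^\infty$ we have $u\in C_b^{1,2}$, and It\^o's formula gives
\[
J(x,a)=u(0,x)+\E\int_0^T\Big(c(a_s)+\<a_s,\nabla u(s,X^a_s)\>-H\big(\nabla u(s,X_s^a)\big)\Big)ds .
\]
The integrand is nonnegative. It vanishes for the feedback $a^*(\nabla u)$, which is bounded and Lipschitz in space. Hence $V=u(0,\cdot)$. Both sides depend continuously on $g$ in the uniform norm, so the equality extends to H\"older continuous $g$. It remains to apply Theorem \ref{teo:main} with $\eps/L$ in place of $\eps$.
\qed

\subsection{Lower bounds}

We finally show that the curse of dimensionality returns when the control is stronger. The argument is the usual one of hiding the relevant part of the datum in a random direction, see \cite{NY}.

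Let $b=0$ and $T=1$, and let ${\cal G}$ be the class of smooth functions $g$ with $0\le g\le1$ and $|\nabla g|\le2$. We say that a randomized algorithm \emph{succeeds with $n$ queries} if the following two conditions hold for every $g\in{\cal G}$. It accesses $g$ and its derivatives of all orders at no more than $n$ points, which may be chosen adaptively. Its output satisfies $\P(|\hat u-u(0,0)|<1/4)\ge3/4$.

\begin{proposition}\label{prop:lower}
Suppose that an algorithm succeeds with $n$ queries.
\begin{enumerate}
\item Let $\psi=\psi(z)$ be as in point 1 of Theorem \ref{teo:known}, with $\psi(0)=0$. If $\psi(z)\ge\theta\|z\|_{\ell^1}-\frac18$ for all $z$, where $0<\theta\le\frac12$ and $\theta^2d\ge64$, then $n\ge\frac12e^{\theta^2d/128}$.
\item Let instead $u(0,0)=\sup\E g\big(\int_0^1{\rm diag}(\varsigma_s)\,dW_s\big)$, where the volatility $\varsigma$ ranges over the progressive processes with values in $[1,\sqrt2]^d$. If $d\ge3200$ is even, then $n\ge\frac12e^{d/6400}$.
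\end{enumerate}
\end{proposition}
\proof
In case 1 put $k=d$ and $\varphi_i(x)=\sin x_i$. In case 2 put $k=d/2$, $\theta=1/5$ and $\varphi_i(x)=\frac12(\cos x_{2i-1}-\cos x_{2i})$. In both cases $\theta^2k\ge64$. Let $\chi:\R\to[0,1]$ be smooth, with $\chi=0$ on $(-\infty,\frac18]$, $\chi=1$ on $[\frac14,\infty)$ and $|\chi'|\le16$. For $\sigma\in\{-1,1\}^k$ define
\[
F_\sigma=\frac1{\theta k}\sum_{i=1}^k\sigma_i\varphi_i,\qquad g_\sigma=\chi(F_\sigma).
\]
Then $|\nabla g_\sigma|\le16/(\theta\sqrt k)\le2$, so $g_\sigma\in{\cal G}$.

We claim that $u(0,0)\ge1/2$ for every $g_\sigma$. In case 1 let $X=W_1+\theta\sigma$. Since $\psi(z)\ge\<\theta\sigma,z\>-\frac18$, Girsanov's theorem gives $u(0,0)\ge\E g_\sigma(X)-\frac18$. Moreover
\[
\E\,\sigma_i\varphi_i(X)=e^{-1/2}\sin\theta\ge\theta/2 .
\]
In case 2 give the $i$-th pair of coordinates the constant volatilities $(1,\sqrt2)$ if $\sigma_i=1$, and $(\sqrt2,1)$ otherwise. The final state $X$ satisfies $u(0,0)\ge\E g_\sigma(X)$ and
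\[
\E\,\sigma_i\varphi_i(X)=\tfrac12(e^{-1/2}-e^{-1})\ge\theta/2 .
\]
In both cases the variables $\varphi_i(X)$ are independent. So $F_\sigma(X)$ has mean at least $1/2$ and variance at most $1/64$. By Chebyshev's inequality $\E g_\sigma(X)\ge3/4$, and the claim follows.

For $g=0$ we have $u(0,0)=0$. Run the algorithm on $g=0$, and choose $\sigma$ uniformly and independently of this run. By Hoeffding's inequality, each query point $x$ satisfies $F_\sigma(x)\ge1/8$ with probability at most $e^{-\theta^2k/128}$. If no query point does, then $g_\sigma$ vanishes near all of them, and the run on $g_\sigma$ has the same output. On the other hand, the event $\{\hat u<1/4\}$ has probability at least $3/4$ for $g=0$, and at most $1/4$ for $g_\sigma$. Therefore $n\,e^{-\theta^2k/128}\ge1/2$.
\qed

\begin{corollary}\label{cor:threshold}
Let $\psi(z)=\frac12\|z\|^2_{\ell^q}$.
\begin{enumerate}
\item If $2\le q<\infty$, Theorem \ref{teo:main} applies with $L=q-1$ for every $g\in{\cal G}$. In particular some algorithm succeeds with a number of queries independent of $d$.
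\item If $1\le q<2$ and $d^{2/q-1}\ge256$, at least $\frac12\exp(d^{2/q-1}/512)$ queries are needed.
\end{enumerate}
Moreover, for $\psi(z)=\frac\lambda2|z|^2$ with $256\le\lambda\le d$, at least $\frac12e^{\lambda/512}$ queries are needed.
\end{corollary}
\proof
For $q\ge2$ the function $\psi$ is convex and of class $C^1$. Away from the origin its Hessian is at most
\[
(q-1)\|z\|_{\ell^q}^{2-q}\,{\rm diag}(|z_i|^{q-2})\le(q-1)I .
\]
So Hypothesis \ref{ip:psi} holds. Point 1 follows from case 2 of Theorem \ref{teo:main}, with $\eps=1/8$, and from Chebyshev's inequality.

For the lower bounds we use $\frac12s^2\ge\frac12s-\frac18$ and H\"older's inequality. They show that Proposition \ref{prop:lower} applies with $\theta=\frac12d^{1/q-1}$ and with $\theta=\frac12\sqrt{\lambda/d}$, respectively.
\qed

\end{document}
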